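\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{mydef}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\proof}{\noindent{\bf Proof}\hspace{0.2in}}
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1}\hspace{0.2in}}
\newcommand{\qed}{\hfill\rule{.07in}{.1in}\par\medskip}
\newcommand{\interp}{\noindent{\bf Interpretation}: }

\title{Small divisors and direction-locking for meandering spiral waves on a weak lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spiral wave in a homogeneous planar medium can meander along a quasi-periodic flower-like path, or along a straight line. Kitanov and LeBlanc showed that both motions give rise to invariant tori when Euclidean symmetry is weakly broken to that of a square lattice, provided the frequencies are Diophantine. In this paper, we determine how much of this hypothesis is needed. For quasi-periodic meandering it can be dropped. For linear meandering it cannot: the invariant graph persists under all smooth perturbations if and only if the frequency vector is Diophantine, and under all analytic perturbations if and only if its small divisors decay subexponentially. Nevertheless, the direction of travel locks for every non-zero velocity. For a perturbation of size $\ep$, there is an attractor within $O(\ep^{1/3})$ of the direction predicted by averaging, and within $O(\ep^{1/2})$ for almost every speed. Both exponents are optimal.
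\end{abstract}

\section{Introduction}

Spiral waves appear in chemical reactions and in excitable biological tissue. They are commonly modelled by planar reaction-diffusion systems
\[
\frac{\partial U}{\partial t}=D\nabla^2U+\mathcal{F}(U),
\]
which commute with the group ${\bf SE}(2)$ of translations and rotations. Barkley \cite{B94} explained the meandering of the spiral tip in terms of this symmetry. Sandstede, Scheel and Wulff \cite{SSW} then justified, under a spectral hypothesis, a reduction to ordinary differential equations on a center bundle. A real medium is only approximately Euclidean, and the center bundle equations have been used to study the effects of inhomogeneity \cite{LW}, of anisotropy \cite{L02}, and of a weak square lattice \cite{CL,KL}.

\subsection{Lattice symmetry-breaking and small divisors}

Kitanov and LeBlanc \cite{KL}, extending the work of Charette and LeBlanc \cite{CL}, proved two theorems on invariant tori for meandering waves under a lattice perturbation of size $\ep$. Their Theorem 5.2 concerns quasi-periodic meandering. It produces two-tori and three-tori when the frequency ratio is Diophantine, or when the perturbation is a trigonometric polynomial. Their Theorem 7.1 concerns linear meandering. It produces a three-torus near each simple zero $\varphi_0$ of an averaged function of the direction of travel, when the frequency vector at $\varphi_0$ is Diophantine.

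One would like both theorems to hold with no Diophantine condition, since the frequencies of a wave vary continuously with the parameters of the medium. We settle this question as follows.
\begin{itemize}
\item The tori of quasi-periodic meandering exist for every irrational frequency ratio, and for all nearby ratios (Theorem \ref{meander}).
\item For linear meandering the corresponding statement is false, even for analytic perturbations and rationally independent frequencies. Theorem \ref{sharp} gives necessary and sufficient conditions in the smooth and analytic classes, and the optimal smoothness threshold for each Diophantine exponent. The analytic condition is weaker than the Bruno condition.
\item The direction of a linearly meandering wave locks with no arithmetic hypothesis at all. Theorem \ref{barrier} and Corollary \ref{locking} give the optimal accuracy, for all positive time.
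\end{itemize}

The first result is a variant of the almost periodic averaging method of Bogoliubov and Mitropolsky \cite{BM} and Hale \cite{Hale}; see \cite{NP} for a recent treatment of tori under periodic forcing. The other two are the main contribution. Their difficulty is that the fast frequencies depend on the slow variable, while the normal contraction is only as strong as the perturbation.

For dissipative twist maps with a fixed rate of contraction, persistence of invariant graphs depends on the $C^1$ size of the perturbation and needs no arithmetic \cite{KMW,SW}. For area-preserving twist maps, Mather \cite{Mather} showed that circles with Liouville rotation number can be destroyed by $C^\infty$-small perturbations. Our counterexamples are closer in spirit to Mather's, although we prescribe no dynamics on the torus. They use the classical pendulum approximation near a resonance \cite{AKN}, and Birkhoff's idea \cite{Birkhoff} of separating the orbits which come from above from those which come from below. Finally, the general estimates of multi-frequency averaging \cite{AKN,Neishtadt} hold for times of order $1/\ep$ and outside an exceptional set of initial conditions. Our estimate is one-sided, but has neither restriction.

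\subsection{Outline of the paper}

Section 2 recalls the center bundle equations. Section 3 contains an averaging lemma, which we apply to quasi-periodic meandering in section 4. Sections 5 and 6 treat linear meandering: first the invariant tori, and then direction-locking. Each main result is followed by its interpretation for spiral waves. Section 7 discusses the scope of the results, and two technical proofs are deferred to Appendix A.

\section{Preliminaries}

Let $\T^\ell=\R^\ell/2\pi\Z^\ell$, let $R_\varphi$ be the rotation of the plane by $\varphi$, and let $J=R_{-\pi/2}$. The center bundle has coordinates $\Psi\in\T^2$ (position modulo the lattice), $\varphi\in\T^1$ (orientation) and $\theta\in\T^1$ (phase of the modulation). Let $\omega$ be the frequency ratio of the unperturbed wave. By Propositions 3.1 and 3.2 of \cite{KL}, the equations can be written as
\begin{equation}\label{nonint}
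\dot\Psi=\ep R_\varphi G_1,\qquad \dot\varphi=\omega+\ep G_2,\qquad \dot\theta=1
\end{equation}
when $\omega\notin\Z$, and as
\begin{equation}\label{int}
\dot\Psi=R_\varphi V+\ep R_\varphi H_1,\qquad \dot\varphi=\ep H_2,\qquad\dot\theta=1
\end{equation}
when $\omega\in\Z$. Here $V\in\R^2$ is constant, and each of the functions $G_{1,2}$, $H_{1,2}$ satisfies
\begin{equation}\label{sym}
F(-J\Psi,\varphi+\pi/2,\theta,\ep)=F(\Psi,\varphi,\theta,\ep).
\end{equation}
These systems are our starting point. Functions are $C^\infty$ unless stated otherwise, and we assume throughout that $V\neq0$.

In (\ref{int}) we put $x=(\Psi,\theta)\in\T^3$, $f=(R_\varphi H_1,0)$ and $g=H_2$, so that
\begin{equation}\label{main}
\dot x=\Omega(\varphi)+\ep f(x,\varphi,\ep),\qquad\dot\varphi=\ep g(x,\varphi,\ep),\qquad \Omega(\varphi)=(R_\varphi V,1).
\end{equation}
We write $\langle\cdot\rangle$ for the mean in $x$, and $\partial_a=a\cdot\nabla_x$. The averaged drift
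\[
\cZ(\varphi)=\langle g(\cdot,\varphi,0)\rangle
\]
is $\pi/2$-periodic by (\ref{sym}). Vectors of $\Z^3$ are written $k=(m,n)$ with $m\in\Z^2$. An {\em invariant graph} is a set $\{\varphi=u(x)\}$, with $u:\T^3\to\R$ continuous, which is a union of complete orbits of (\ref{main}).

\begin{mydef}
{\rm A vector $\Omega\in\R^\ell$ is {\em non-resonant} if $k\cdot\Omega\ne0$ for all $k\in\Z^\ell\setminus\{0\}$. It is {\em Diophantine with exponent $\tau$} if $\inf_{k\neq0}|k|^\tau|k\cdot\Omega|>0$. It is {\em subexponential} if $\inf_{k\ne0}e^{c|k|}|k\cdot\Omega|>0$ for every $c>0$.}
\end{mydef}

We will use the persistence theorem of Hirsch, Pugh and Shub \cite[\S4]{HPS}.

\begin{theo}\label{hps}
Let $r\ge1$, and let $N$ be a compact $C^r$ manifold which is invariant and $r$-normally hyperbolic for a $C^r$ diffeomorphism $P$. There is a neighbourhood $\mathcal U$ of $N$ with the following property. For $P'$ sufficiently $C^r$-close to $P$, the points whose full $P'$-orbit lies in $\mathcal U$ form a normally hyperbolic $C^r$ manifold $N'$, with the same stable and unstable dimensions as $N$. Moreover, $N'\to N$ in $C^r$ as $P'\to P$.
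\end{theo}

\section{Averaging with constant non-resonant frequencies}

Consider a system
\begin{equation}\label{standard}
\dot x=\Omega+\ep F(x,z),\qquad\dot z=\ep G(x,z),\qquad X=(F,G),
\end{equation}
where $x\in\T^\ell$, $\Omega$ is constant, and $z$ lies in a Euclidean space or a torus. Norms are taken on a compact neighbourhood of the set $N$ below.

\begin{lemma}\label{averaging}
Let $r\geq1$ be an integer, let $\Omega_0$ be non-resonant, and let $X_0=(F_0,G_0)$ be of class $C^r$. Let $M$ be a hyperbolic equilibrium or periodic orbit of $\dot z=\langle G_0\rangle(z)$, and put $N=\T^\ell\times M$. If $\ep>0$, $|\Omega-\Omega_0|$ and $\|X-X_0\|_{C^r}$ are small enough, then (\ref{standard}) has a normally hyperbolic invariant $C^r$ torus with the stability type of $M$. It converges to $N$ in $C^r$ as these three quantities tend to zero. Any family of compact invariant sets whose maximal distance to $N$ tends to zero is eventually contained in these tori.
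\end{lemma}

\proof
It suffices to show that every sequence $(\ep_j,\Omega_j,X_j)\to(0,\Omega_0,X_0)$ has a subsequence along which the conclusions hold.

Choose trigonometric polynomials $Q_j$ in $x$, with zero mean and coefficients smooth in $z$, such that $Q_j\to X_0-\langle X_0\rangle$ in $C^r$. Solve $\partial_{\Omega_0}W_j=Q_j$ term by term. By repeating terms of the sequence $Q_j$, we can arrange that
\[
(\ep_j+|\Omega_j-\Omega_0|)\,\|W_j\|_{C^{r+1}}\to0 .
\]
The change of variables ${\rm id}+\ep_jW_j$ preserves the form (\ref{standard}), and replaces $X_j$ by
\[
\hat X_j=(I+\ep_jDW_j)^{-1}\left(X_j\circ({\rm id}+\ep_jW_j)-\partial_{\Omega_j}W_j\right).
\]
Hence $\hat X_j\to\langle X_0\rangle$ in $C^r$.

In the variables $x-\Omega_jt$ and $s=\ep_jt$, the vector field is $\hat X_j(x+s\Omega_j/\ep_j,z)$. It converges to $\langle X_0\rangle$ in $C^r$ with respect to $(x,z)$, uniformly in $s$. Let $\Phi^s$ be the flow of $\langle X_0\rangle$, and let $T_a$ be translation of $x$ by $a$. The time-$s/\ep_j$ map of the transformed system is then $T_{s\Omega_j/\ep_j}\circ\Phi_j^s$, where $\Phi^s_j\to\Phi^s$ in $C^r$ uniformly for $0\le s\le1$. Pass to a subsequence along which $\Omega_j/\ep_j\to a$ in $\T^\ell$. The time-$1/\ep_j$ maps $P_j$ converge to $P=T_a\circ\Phi^1$.

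The torus $N$ is invariant under $P$. The derivatives of the iterates of $P$ along $N$ grow at most linearly, and the action on the normal bundle is that of the hyperbolic orbit $M$. So $N$ is $r$-normally hyperbolic, and Theorem \ref{hps} gives $P_j$-invariant tori $N_j\to N$, together with the last assertion. For $0\le t\le1/\ep_j$, the time-$t$ image of $N_j$ is $P_j$-invariant, and lies in $\mathcal U$ when $j$ is large. It is therefore contained in $N_j$, so $N_j$ is invariant under the flow.
\qed

\section{The case where $\omega$ is irrational in (\ref{nonint})}

We allow $G_{1,2}$ to depend continuously on $\omega$ in the $C^\infty$ topology. Fix an irrational $\omega_0$, and define at $\omega=\omega_0$
\[
\mathcal G(\Psi)=\frac1{(2\pi)^2}\int_{\T^2}R_\varphi G_1(\Psi,\varphi,\theta,0)\,d\varphi\,d\theta .
\]
By (\ref{sym}), we have $\mathcal G(J\Psi)=J\mathcal G(\Psi)$, and (\ref{nonint}) commutes with $S(\Psi,\varphi,\theta)=(J\Psi,\varphi-\pi/2,\theta)$.

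\begin{theo}\label{meander}
Let $M$ be a hyperbolic equilibrium (resp.\ periodic orbit) of $\dot\Psi=\mathcal G(\Psi)$, and let $r\ge1$ be an integer. For all $(\omega,\ep)$ close to $(\omega_0,0)$ with $\ep>0$, system (\ref{nonint}) has a normally hyperbolic invariant two-torus (resp.\ three-torus) $N_M$ of class $C^r$, with the stability type of $M$. It converges to $M\times\T^2$ in $C^r$ as $(\omega,\ep)\to(\omega_0,0)$. Moreover $S(N_M)=N_{JM}$, so that $N_M$ is $\Z_4$-symmetric when $JM=M$.
\end{theo}

\proof
Apply Lemma \ref{averaging} with $x=(\varphi,\theta)$, $z=\Psi$ and $\Omega=(\omega,1)$. The sets $S(N_M)$ are invariant and converge to $JM\times\T^2$, so they lie in $N_{JM}$. The same argument for $S^{-1}$ gives equality.
\qed

\interp
The anchored two-frequency and three-frequency flowers found in \cite{KL}, and their symmetries, do not depend on the arithmetic of $\omega_0$. They also survive small changes of the frequency ratio, including changes to rational values. The Diophantine hypothesis of \cite{KL} gives in addition a rate of convergence in $\ep$, which we do not assert here.

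\section{Invariant tori for linear meandering waves}

Fix an angle $\varphi_0$, and write
\[
\Omega_0=\Omega(\varphi_0),\qquad w=\Omega'(\varphi_0),\qquad \delta(k)=k\cdot\Omega_0,\qquad\kappa(k)=k\cdot w .
\]

\begin{mydef}
{\rm Let $\mathcal C$ be a regularity class. We call $\Omega_0$ {\em persistent in $\mathcal C$} if the following holds for all $H_{1,2}\in\mathcal C$ satisfying (\ref{sym}), $\cZ(\varphi_0)=0$ and $\alpha=\cZ'(\varphi_0)\ne0$. For all small $\ep>0$, system (\ref{main}) has an invariant graph $\varphi=u_\ep(x)$, and $u_\ep\to\varphi_0$ uniformly as $\ep\to0$.}
\end{mydef}

Theorem 7.1 of \cite{KL} shows that Diophantine vectors are persistent in $C^\infty$. In the following theorem, $C^r$ denotes the H\"older class when $r$ is not an integer.

\begin{theo}\label{sharp}
\begin{enumerate}
\item[(i)] $\Omega_0$ is persistent in $C^\infty$ if and only if it is Diophantine.
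\item[(ii)] $\Omega_0$ is persistent in the real analytic class if and only if it is subexponential.
\item[(iii)] If $\Omega_0$ is Diophantine with exponent $\tau$, it is persistent in $C^r$ for $r>\tau+2$. For each $\tau>2$, some such vector is not persistent in $C^r$ for any $2\le r<\tau+2$.
\item[(iv)] For almost every velocity $R_{\varphi_0}V$, the vector $\Omega_0$ is persistent in $C^r$ for $r>4$, and is not persistent for $2\le r<4$.
\end{enumerate}
Whenever persistence is asserted, the graph is $C^1$, normally hyperbolic, and within $O(\ep)$ of $\varphi_0$. It is attracting if $\alpha<0$ and repelling if $\alpha>0$.
\end{theo}

We prove a criterion for existence and a criterion for breakdown, and then compare them.

\subsection{Existence}

The proof in \cite{KL} solves several cohomological equations in succession. Only the first one is needed.

\begin{prop}\label{exist}
Let $r\ge1$ be an integer, let $H_{1,2}\in C^{r+1}$, and suppose that $\cZ(\varphi_0)=0$ and $\alpha\neq0$. Suppose that $\Omega_0$ is non-resonant and that
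\begin{equation}\label{coh}
\partial_{\Omega_0}Y=g(\cdot,\varphi_0,0)
\end{equation}
has a solution $Y\in C^{r+1}(\T^3)$. Then for small $\ep>0$ there is a normally hyperbolic invariant graph, attracting if $\alpha<0$ and repelling if $\alpha>0$. For some constant $z_0$ it satisfies
\[
u_\ep=\varphi_0+\ep(Y+z_0)+o(\ep)\quad\mbox{in }C^r .
\]
\end{prop}

\proof
Put $\varphi=\varphi_0+\ep(Y(x)+z)$. By (\ref{coh}), system (\ref{main}) takes the form (\ref{standard}) with $\Omega=\Omega_0$ and
\[
F=\frac{\Omega(\varphi)-\Omega_0}{\ep}+f(x,\varphi,\ep),\qquad
G=\frac{g(x,\varphi,\ep)-g(x,\varphi_0,0)}{\ep}-\nabla Y\cdot F .
\]
As $\ep\to0$, these converge in $C^r$ on compact sets to
\[
F_0=(Y+z)w+f,\qquad G_0=(Y+z)g_\varphi+g_\ep-\nabla Y\cdot F_0,
\]
where $f$, $g_\varphi$ and $g_\ep$ are evaluated at $(x,\varphi_0,0)$. Since $\langle g_\varphi\rangle=\alpha$ and $\langle\partial_wY\rangle=0$, we have $\langle G_0\rangle=\alpha(z-z_0)$ for some $z_0$. Now apply Lemma \ref{averaging}.
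\qed

\subsection{Breakdown}

Write $y=\varphi-\varphi_0$ and $\chi(y)=\frac12(1+\cos y)\cos^2y$. For a function $h$ on $\T^3$, set
\[
h^\sharp(\Psi,\varphi,\theta)=\sum_{j=0}^3\chi(y-j\pi/2)\,h(J^j\Psi,\theta).
\]
This function satisfies (\ref{sym}). If $|h|\le1$, then $h^\sharp=h+O(y^2)$ and $\partial_\varphi h^\sharp=O(y)$, with absolute constants. All our examples have the form
\begin{equation}\label{model}
H_1=R_{-\varphi_0}b,\qquad H_2=-\tfrac14\sin4y+h^\sharp,
\end{equation}
where $b\in\R^2$ is constant, $h\in C^1$, $|h|\le1$ and $\langle h\rangle=0$. Thus $\cZ(\varphi_0)=0$ and $\alpha=-1$. The divergence of the vector field is $\ep(-\cos4y+\partial_\varphi h^\sharp)$. We may therefore fix $y_0>0$, independent of $b$, $h$ and $\ep$, so that the divergence is at most $-\ep/2$ in the strip $\mathcal S=\{|y|<y_0\}$.

\begin{lemma}\label{pendulum}
There is $\sigma_0>0$ with the following property. Fix $\ep>0$ and a system (\ref{model}). Let $q:\T^3\to\T^1$ be smooth and onto, and let $\xi=(y-u_0(x))/u_1(x)$, with $u_0,u_1$ smooth and $u_1>0$. Suppose that the region $\{|\xi|\le3\}$ lies in $\mathcal S$, and that in this region
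\begin{equation}\label{close}
|\ep^{-1}\dot q-\xi|<\sigma_0,\qquad|\ep^{-1}\dot\xi-\sin q+\xi|<\sigma_0 .
\end{equation}
Then $\mathcal S$ contains no invariant graph.
\end{lemma}

\proof
Take $\sigma_0<1$, and suppose $\Gamma=\{\varphi=u(x)\}\subset\mathcal S$ is an invariant graph. We have $\dot\xi<0$ on $\{\xi=2\}$, and solutions cannot cross $\Gamma$. Hence the open set $B=\{\xi>2,\ \varphi<u(x)\}\subset\mathcal S$ is backward invariant. The backward flow expands its volume exponentially, so $B$ is empty. The same argument applies at $\xi=-2$. Therefore $\Gamma\subset\{|\xi|\le2\}$.

Now consider the damped pendulum
\begin{equation}\label{pend}
q'=\xi,\qquad\xi'=\sin q-\xi .
\end{equation}
The energy $E=\xi^2/2+\cos q$ satisfies $E'=-\xi^2$. The orbit through $(\pi,2)$ has $E<1$ at all later times. It therefore stays in $|\xi|<2$ and converges to $(\pi,0)$. This equilibrium is a focus, with eigenvalues $(-1\pm i\sqrt3)/2$, so the orbit passes through a point $(\pi,-\xi_1)$ with $0<\xi_1<2$. Extending the orbit slightly backward, we obtain a finite segment in $|\xi|<5/2$ which starts in $\xi>2$ and ends at $(\pi,-\xi_1)$. The symmetry $(q,\xi)\mapsto(2\pi-q,-\xi)$ gives a segment which starts in $\xi<-2$ and ends at $(\pi,\xi_1)$.

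Choose $x$ with $q(x)=\pi$. If $\sigma_0$ is small enough, Gronwall's inequality in the time $\ep t$ shows that the backward solution from the point $\xi=-\xi_1$ over $x$ follows the first segment. It stays in $|\xi|<3$ until it reaches $\xi>2$. This point therefore lies above $\Gamma$. Likewise, the point $\xi=\xi_1$ over $x$ lies below $\Gamma$. This contradicts $-\xi_1<\xi_1$.
\qed

The next proposition, proved in Appendix A, produces (\ref{pend}) at infinitely many scales in a single system.

\begin{prop}\label{break}
Let $\Omega_0$ be non-resonant. Let $k_j\in\Z^3$ satisfy $\kappa(k_j)\neq0$, $\delta(k_j)\to0$ and $\delta(k_j)/\kappa(k_j)^2\to0$. After passing to a subsequence with $|k_{j+1}|\ge2|k_j|$, there are $b\in\R^2$, numbers $\ep_j\to0^+$, and a function
\begin{equation}\label{amplitude}
h(x)=\sum_ja_j\sin(k_j\cdot x),\qquad|a_j|\le C\,\frac{|\delta(k_j)|}{|k_j|\,|\kappa(k_j)|},
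\end{equation}
such that (\ref{model}) has no invariant graph in $\mathcal S$ for any $\ep=\ep_j$.
\end{prop}

\subsection{The optimal conditions}

\proofof{Theorem \ref{sharp}}
{\em Sufficiency.} Let $g_k$ be the Fourier coefficients of $g(\cdot,\varphi_0,0)$. By Proposition \ref{exist}, it is enough that $\sum_{k\neq0}|k|^2|g_k|/|\delta(k)|<\infty$. This is immediate in cases (i) and (ii).

For (iii) we use R\"ussmann's estimate \cite{Russmann}. In the shell $N\le|k|<2N$, the numbers $\delta(k)$ are separated from each other and from $0$ by $cN^{-\tau}$. So $\sum\delta(k)^{-2}\le CN^{2\tau}$ over the shell. Also $\sum|g_k|^2\le CN^{-2r}$ there. By the Cauchy--Schwarz inequality the shell contributes $O(N^{2+\tau-r})$, which is summable over dyadic $N$. Almost every $\Omega_0$ is Diophantine with every exponent $\tau>2$, and this gives the positive part of (iv).

{\em Resonant vectors.} For $k=(m,n)$, put $k^\perp=(Jm,0)$. Since $w=(-JR_{\varphi_0}V,0)$, we have
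\begin{equation}\label{perp}
\delta(k^\perp)=\kappa(k),\qquad\kappa(k)^2+\kappa(k^\perp)^2=|m|^2|V|^2 .
\end{equation}
Suppose $\delta(k)=0$ with $k\neq0$, so that $m\ne0$. If $\kappa(k)=0$, replace $k$ by $k^\perp$. After a change of sign, we may then assume $\delta(k)=0$ and $\kappa=\kappa(k)>0$. In (\ref{model}), take $b=0$ and $h=(\ep/\kappa)\sin(k\cdot x)$. Put $q=k\cdot x$ and $\xi=\kappa y/\ep$. For $|\xi|\le3$,
\[
\ep^{-1}\dot q=\xi+O(\ep),\qquad\ep^{-1}\dot\xi=\sin q-\xi+O(\ep).
\]
By Lemma \ref{pendulum}, this analytic system has no invariant graph in $\mathcal S$ for any small $\ep>0$.

{\em Necessity in (i) and (ii).} We may now assume that $\Omega_0$ is non-resonant. Consider any sequence of non-zero $k_j=(m_j,n_j)$ with $\delta_j=\delta(k_j)\to0$. Then $|k_j^\perp|\asymp|k_j|\to\infty$. If $\delta_j/\kappa(k_j)^2\to0$ along a subsequence, Proposition \ref{break} applies to it. Otherwise $|\kappa(k_j)|\le C|\delta_j|^{1/2}$ for large $j$, and by (\ref{perp}) the proposition applies to $k_j^\perp$. In both cases we obtain a counterexample whose frequencies are lacunary and comparable to $|k_j|$, with
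\[
|a_j|\le C|\delta_j|^{1/2}.
\]
If $\Omega_0$ is not Diophantine, we can choose $\delta_j$ to decay faster than every power of $|k_j|$, and then $h\in C^\infty$. If $\Omega_0$ is not subexponential, we can choose $|\delta_j|\le e^{-c|k_j|}$ for some $c>0$, and then $h$ is analytic.

{\em Optimality in (iii).} Choose $\omega_1$ whose continued fraction convergents $p_j/q_j$ satisfy $q_{j+1}\asymp q_j^\tau$. Then $(\omega_1,1)$ is Diophantine with exponent $\tau$, and $|q_j\omega_1-p_j|\asymp q_j^{-\tau}$. For each $m\in\Z^2$ with non-zero second component, consider the $\omega_2\in[1,2]$ such that $|m\cdot(\omega_1,\omega_2)+n|<|m|^{-\tau}$ for some $n$. They form a set of measure $O(|m|^{-\tau})$. Since $\tau>2$, the Borel--Cantelli lemma shows that $\Omega_0=(\omega_1,\omega_2,1)$ is Diophantine with exponent $\tau$ for almost every $\omega_2\in[1,2]$. For $k_j=(q_j,0,-p_j)$ we have $|\kappa(k_j)|=q_j\omega_2$. So (\ref{amplitude}) gives $|a_j|\le C|k_j|^{-\tau-2}$, and $h\in C^r$ for all $r<\tau+2$.

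{\em Optimality in (iv).} Let $\Omega_0$ be Diophantine with every exponent greater than $2$, and fix a small $\eta>0$. The linear forms $\delta(k)$, $\kappa(k)$, $n$ have determinant $|V|^2$. For each large $N$, Minkowski's theorem gives $k\neq0$ with
\[
|\delta(k)|\le|V|^2N^{\eta-2},\qquad|\kappa(k)|\le N,\qquad|n|\le N^{1-\eta}.
\]
Then $|k|\le CN$. The Diophantine condition with exponent $2+\eta$ gives $|k|\ge cN^{(2-\eta)/(2+\eta)}$, which is much larger than $N^{1-\eta}$. Hence $|\kappa(k)|\asymp|k|$ and $|\delta(k)|\le C|k|^{\eta-2}$. Now (\ref{amplitude}) gives $|a_j|\le C|k_j|^{\eta-4}$, so $h\in C^r$ for $r<4-\eta$.
\qed

\interp
On the invariant graph, the orientation of the wave is a function of its position and phase. The perturbation shifts the velocity by an amount of order $\ep$. If the small divisors decay too quickly, this shift can carry the wave into a resonance with the lattice which is strong enough to make its orientation swing like an underdamped pendulum. The orientation is then no longer determined by position and phase.

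\section{Direction-locking}

We now make no assumption on $\Omega_0$. Put $p=2$ if there are $c,\tau>0$ such that
\begin{equation}\label{speed}
\left|\,|m|^2|V|^2-n^2\right|\ge c|m|^{-\tau}\quad\mbox{for all }m\in\Z^2\setminus\{0\},\ n\in\Z,
\end{equation}
and put $p=3$ otherwise. Condition (\ref{speed}) involves only the speed $|V|$. It holds whenever $|V|^2$ is a Diophantine number, and hence for almost every speed.

\begin{theo}\label{barrier}
There are $C,\ep_0>0$, depending only on $V$ and on bounds for finitely many derivatives of $H_{1,2}$, with the following property. For every angle $\varphi_*$ and every $0<\ep<\ep_0$, there is a smooth function $u:\T^3\to\R$ with $|u-\varphi_*|\le C\ep^{1/p}$ such that, on the graph $\varphi=u(x)$,
\begin{equation}\label{flux}
\left|\frac1\ep\,\frac{d}{dt}\big(\varphi-u(x)\big)-\cZ(\varphi_*)\right|\le C\ep^{1/p}.
\end{equation}
\end{theo}

So wherever $|\cZ(\varphi_*)|>C\ep^{1/p}$, there is a barrier which solutions can cross only in the direction of the averaged drift. We will place it in a gap between resonances. Write $D_k(\varphi)=k\cdot\Omega(\varphi)$. The following lemma is proved in Appendix A.

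\begin{lemma}\label{gap}
There are $c,\sigma>0$ and $\lambda\ge0$, depending only on $|V|$, with the following property. For all sufficiently small $d>0$ and every $\varphi_*$, there are $\varphi_1\in[\varphi_*-d,\varphi_*+d]$ and $\rho\in(0,d]$ such that
\begin{align}
|D_k(\varphi_1)|&\ge c\left(\rho|D_k'(\varphi_1)|+\rho^2|m|\right),\label{gap1}\\
\rho|D_k(\varphi_1)|&\ge c\,d^p|k|^{-\lambda}\label{gap2}
\end{align}
for all $k=(m,n)$ with $0<|k|\le K=d^{-\sigma}$.
\end{lemma}

\proofof{Theorem \ref{barrier}}
Let $d=L\ep^{1/p}$, with $L$ to be chosen, and apply Lemma \ref{gap}. Put $s=1+p/\sigma$. We work in the Banach algebra of real functions on $\T^3$ with norm $\|U\|=\sum_k(1+|k|)^s|U_k|$. Let $\Pi$ be the projection onto the modes $0<|k|\le K$.

We look for $u=\varphi_1+\rho U$, with $U=\Pi U$, which solves
\begin{equation}\label{galerkin}
\Pi\big(\Omega(u)\cdot\nabla u\big)=\ep\,\Pi g(\cdot,\varphi_1,0).
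\end{equation}
Taylor expansion of $\Omega$ gives
\begin{equation}\label{taylor}
\Omega(u)\cdot\nabla u=\sum_{j\ge1}\frac{\rho^j}{j!}\,\Omega^{(j-1)}(\varphi_1)\cdot\nabla(U^j).
\end{equation}
If $g_k$ are the Fourier coefficients of $g(\cdot,\varphi_1,0)$, then (\ref{galerkin}) becomes
\begin{equation}\label{fixed}
U_k=\frac{\ep g_k}{i\rho D_k(\varphi_1)}-\sum_{j\ge2}\frac{\rho^{j-1}D_k^{(j-1)}(\varphi_1)}{D_k(\varphi_1)}\,\frac{(U^j)_k}{j!},\qquad0<|k|\le K .
\end{equation}

The right-hand side preserves real functions. By (\ref{gap2}) and the smoothness of $g$, its first term has norm at most $C\ep/d^p=CL^{-p}$. All derivatives of $D_k$ of positive order are bounded by $|m||V|$. So by (\ref{gap1}), the multipliers in the sum are bounded uniformly in $j$, $k$ and $\ep$. On the ball $\|U\|\le R$, the sum therefore has Lipschitz constant at most $C(e^R-1)$, and it vanishes at $U=0$. Fix $R$ so that this constant is at most $1/2$, and then fix $L$ so that $CL^{-p}\le R/2$. The contraction principle solves (\ref{fixed}), with
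\[
|u-\varphi_1|+|\nabla u|\le Cd .
\]

It remains to estimate the modes omitted from (\ref{galerkin}). The function (\ref{taylor}) has zero mean. Its modes with $|k|>K$ have total size at most $C\rho K^{1-s}\le Cd^{p+1}=O(\ep d)$. The modes of $g(\cdot,\varphi_1,0)$ with $|k|>K$ have total size $O(K^{-s})=O(d)$. Hence
\[
\Omega(u)\cdot\nabla u=\ep\big(g(\cdot,\varphi_1,0)-\cZ(\varphi_1)\big)+O(\ep d).
\]
On the graph of $u$, we conclude that
\[
\frac d{dt}\big(\varphi-u(x)\big)=\ep g(x,u,\ep)-\Omega(u)\cdot\nabla u-\ep f\cdot\nabla u=\ep\cZ(\varphi_1)+O(\ep d).
\]
Since $|\varphi_1-\varphi_*|\le d$, this is (\ref{flux}).
\qed

The theorem also applies when the frequency ratio is detuned to $\omega=\omega_0+\ep\zeta$, with $\omega_0\in\Z$. Absorb $\ep\zeta$ into the perturbation and use the coordinates of \cite[Appendix A]{KL} for $\omega_0$. This gives (\ref{int}) again, with $\zeta$ added to $H_2$ and $\zeta$ times a fixed smooth function added to $H_1$. Thus $\cZ$ is replaced by $\cZ+\zeta$, and the constants are uniform for bounded $\zeta$.

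\begin{cor}\label{locking}
\begin{enumerate}
\item[(i)] Suppose $\cZ(\varphi_0)=0$ and $\alpha=\cZ'(\varphi_0)<0$. There are $y_1,C>0$ such that, for small $\ep>0$, every solution with $|\varphi(0)-\varphi_0|\le y_1$ satisfies
\[
|\varphi(t)-\varphi_0|\le|\varphi(0)-\varphi_0|+C\ep^{1/p}\quad\mbox{for all }t\ge0 .
\]
The region $|\varphi-\varphi_0|\le C\ep^{1/p}$ contains an asymptotically stable compact invariant set which projects onto $\T^3$. If $\alpha>0$, the same holds in reversed time.
\item[(ii)] Let $-\zeta$ range over a compact subset of $(\min\cZ,\max\cZ)$. For small $\ep>0$, every solution of the detuned system, lifted to $\Psi\in\R^2$, satisfies $\liminf_{t\to\infty}|\Psi(t)|/t>0$.
\item[(iii)] The exponents in (i) are optimal. For $V=(1,0)$ and $p=3$, and for every $V\ne0$ with $p$ replaced by $2$, there is an analytic system as in (i) and $c>0$ with the following property. For small $\ep>0$, no invariant set in $|\varphi-\varphi_0|\le c\ep^{1/p}$ projects onto $\T^3$.
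\end{enumerate}
\end{cor}

\proof
(i) Choose $y_1$ so that $\mp\cZ(\varphi_0\pm y)\ge|\alpha|y/2$ for $0\le y\le2y_1$. For $0\le y\le y_1$, apply Theorem \ref{barrier} at $\varphi_*=\varphi_0\pm(y+A\ep^{1/p})$, where $A$ is a large constant. The two graphs enclose $\{|\varphi-\varphi_0|\le y\}$, and the flow crosses both strictly inward. This gives the estimate.

For $y=0$, the forward images of the enclosed region decrease to an asymptotically stable compact invariant set. Each image contains the image of a graph. Its projection to $\T^3$ is homotopic to the identity, and so is onto. By compactness, the intersection also projects onto $\T^3$. For $\alpha>0$, use (\ref{flux}) in reversed time.

(ii) Let $\varphi_+$ and $\varphi_-$ be a maximum point and a minimum point of $\cZ$, with $\varphi_+<\varphi_-<\varphi_++\pi/2$. For each $j\in\Z$, there is a barrier near $\varphi_++j\pi/2$ which can only be crossed upward. There is also a barrier near $\varphi_-+j\pi/2$ which can only be crossed downward. Every solution is thus trapped, for some $j$, between the barriers near $\varphi_++j\pi/2$ and $\varphi_-+(j+1)\pi/2$. So $\varphi(t)$ stays in an interval whose length is at most a fixed number less than $\pi$. If $\bar\varphi$ is its midpoint, then $\dot\Psi\cdot R_{\bar\varphi}V$ is bounded below by a positive constant.

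(iii) Choose $\varphi_0$ and $k\neq0$ so that $D_k(\varphi_0+y)=O(|y|^{p-1})$. For $p=3$, take $\varphi_0=0$ and $k=(1,0,-1)$. For $p=2$, take $R_{\varphi_0}V=(0,|V|)$ and $k=(1,0,0)$. Use (\ref{model}) with $b=0$ and $h=\sin q$, where $q=k\cdot x$.

Suppose a solution with $q(0)=\pi/2$ satisfies $|y|\le c\ep^{1/p}$ for $0\le t\le\ep^{1/p-1}$. On this interval $|q-\pi/2|\le Cc^{p-1}$, so $\dot y\ge\ep/2$ if $c$ and $\ep$ are small. Then $y$ increases by at least $\ep^{1/p}/2$, which is impossible if $c<1/4$.
\qed

\interp
In a Euclidean medium, linear meandering requires $\omega$ to be exactly an integer. If $\cZ$ is not constant, a weak lattice opens a window of values of $\omega$, of width proportional to $\ep$, in which every solution of the center bundle equations travels to infinity at a linear rate. This is the robustness suggested by the simulations in \cite{KL}. It holds even where the invariant graph has broken down.

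\section{Discussion}

Small divisors play different roles for the two kinds of meandering. For a quasi-periodic flower, the unperturbed frequencies do not depend on the slow variables, and the Diophantine hypothesis can be removed. For a linearly meandering wave, a change of direction changes the frequencies. Arithmetic then decides whether the invariant graph survives all perturbations of a given regularity, but it is not needed for direction-locking. The loss from $\ep^{1/2}$ to $\ep^{1/3}$ comes from resonance lines which are tangent, or very nearly tangent, to the circle of velocities $\{R_\varphi V\}$.

Our results concern the center bundle equations. We do not claim that the examples (\ref{model}) arise from a particular reaction-diffusion system, or that they are generic. They exclude invariant graphs, which are the tori constructed in \cite{KL}, and do not exclude folded topological tori. For non-resonant frequencies the exclusion holds along a sequence of values of $\ep$. Finally, Corollary \ref{locking} does not say that every nearby solution approaches the attractor, since a solution may be captured by a resonance on the way.

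\appendix
\section{Proofs of Proposition \ref{break} and Lemma \ref{gap}}

\proofof{Proposition \ref{break}}
Write $k_j=(m_j,n_j)$, $\delta_j=\delta(k_j)$ and $\kappa_j=\kappa(k_j)$. Changing the sign of $k_j$ only changes the sign of $a_j$ in (\ref{amplitude}), so we may assume $\kappa_j>0$. Since $0\ne\delta_j\to0$, we have $|m_j|\asymp|k_j|\to\infty$. Pass to a subsequence along which $\delta_j$ has constant sign and $m_j/|m_j|\to e$. Put
\[
b=-{\rm sign}(\delta_j)\,e,\qquad\nu=(b,0),\qquad\ep_j=-\frac{\delta_j}{k_j\cdot\nu},\qquad a_j=\frac{\ep_j}{\kappa_j}.
\]
For large $j$ we have $0<\ep_j\asymp|\delta_j|/|k_j|$, which gives the bound in (\ref{amplitude}). With $\mu_j=\ep_j+a_j$, the hypotheses imply
\begin{equation}\label{small}
\frac{|k_j|\mu_j^2}{\ep_j}\le C|\delta_j|\left(1+\kappa_j^{-2}\right)\to0,\qquad a_j|k_j|\le C\frac{|\delta_j|}{\kappa_j}\to0 .
\end{equation}

{\em Adding one mode.} Fix a trigonometric polynomial $h_0$ with zero mean and $|h_0|<1$. We claim that for large $j$, the hypotheses of Lemma \ref{pendulum} hold for $h=h_0+a_j\sin(k_j\cdot x)$ and $\ep=\ep_j$. We drop the index $j$. The constants below depend only on $h_0$ and $V$.

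Define trigonometric polynomials $Y$, $W$, $Y_2$ with zero mean by
\[
\partial_{\Omega_0}Y=h_0,\qquad\partial_{\Omega_0}W=Y,\qquad\partial_{\Omega_0}Y_2=-Y-Y\partial_wY-\partial_\nu Y .
\]
This is possible because $\Omega_0$ is non-resonant and each right-hand side has zero mean. Define $q$ and $\xi$ by
\begin{equation}\label{coords}
q=k\cdot x-\ep\kappa W(x),\qquad y=\ep Y+\ep^2Y_2+a(1-\ep\partial_wW)\,\xi .
\end{equation}
The map $q$ is homotopic to $k\cdot x$, so it is onto. For $|\xi|\le3$ we have $y=\ep Y+a\xi+O(\mu^2)$. In particular, this region lies in $\mathcal S$ for large $j$. There the equations (\ref{main}) and (\ref{model}) give
\begin{align}
\dot x&=\Omega_0+(\ep Y+a\xi)w+\ep\nu+O(\mu^2),\label{xdot}\\
\dot y&=\ep\left(-\ep Y-a\xi+h_0+a\sin(k\cdot x)+O(\mu^2)\right).\label{ydot}
\end{align}
Since $\delta+\ep k\cdot\nu=0$, $a\kappa=\ep$ and $\kappa\le C|k|$, it follows that
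\[
\dot q=\kappa(\ep Y+a\xi)+O(|k|\mu^2)-\ep\kappa\big(Y+O(\mu)\big)=\ep\xi+O(|k|\mu^2).
\]
Next, differentiate the second relation in (\ref{coords}) using (\ref{xdot}):
\begin{align*}
\dot y&=\ep h_0+\ep(\ep Y+a\xi)\partial_wY+\ep^2\partial_\nu Y+\ep^2\partial_{\Omega_0}Y_2-\ep a\xi\,\partial_wY\\
&\qquad+a(1-\ep\partial_wW)\dot\xi+O(\ep\mu^2)\\
&=\ep h_0-\ep^2Y+a(1-\ep\partial_wW)\dot\xi+O(\ep\mu^2).
\end{align*}
Comparing with (\ref{ydot}), and using $k\cdot x=q+O(\ep\kappa)$, we obtain
\[
\ep^{-1}\dot\xi=\sin q-\xi+O\left(\ep+\ep\kappa+\mu^2/a\right).
\]
Both errors in (\ref{close}) are therefore $O(|k|\mu^2/\ep)$. By (\ref{small}), this proves the claim.

{\em Adding infinitely many modes.} Start from $h_0=0$ and apply the claim repeatedly. At stage $l$, add one mode with a large index to the current partial sum. With the resulting $\ep$, $q$ and $\xi$ held fixed, the strict inequalities (\ref{close}) survive any change of $h$ of uniform size at most some $\eta_l>0$. By (\ref{small}), we can choose the mode at stage $l$ so that its frequency is at least twice the preceding one in norm, and
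\[
a|k|\le2^{-l},\qquad a\le2^{-l}\eta_{l'}\quad\mbox{for all }l'<l .
\]
The series converges in $C^1$, and its sum $h$ satisfies $|h|\le1$. For this $h$, the inequalities (\ref{close}) hold at every stage. Lemma \ref{pendulum} completes the proof.
\qed

\proofof{Lemma \ref{gap}}
If $m=0$, then $D_k=n$ is a non-zero integer, and both inequalities will be clear for our choices of $\rho$. If $m\ne0$, there are $\beta\in\R$ and $\gamma\in\mathbb C$ such that
\begin{align*}
D_k(\varphi)&=|m||V|\big(\cos(\varphi-\beta)-\cos\gamma\big)\\
&=-2|m||V|\sin\frac{\varphi-\beta+\gamma}2\,\sin\frac{\varphi-\beta-\gamma}2 .
\end{align*}
So $D_k$ has at most two complex zeros modulo $2\pi$. For complex $z$ we have $|\sin z|\ge\frac2\pi{\rm dist}(z,\pi\Z)$ and $|\cot z|\le1+1/|\sin z|$. Hence, if $\varphi_1$ is at distance at least $\rho\le1$ from all zeros of $D_k$, then
\begin{equation}\label{away}
|D_k(\varphi_1)|\ge\frac2{\pi^2}|m||V|\rho^2,\qquad|D_k'(\varphi_1)|\le\frac5\rho|D_k(\varphi_1)| .
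\end{equation}
This gives (\ref{gap1}). We also record the identity
\begin{equation}\label{identity}
D_k^2-2nD_k+(D_k')^2=|m|^2|V|^2-n^2 .
\end{equation}

Let $\Delta$ be the complex disc $|z-\varphi_*|\le2d$. By a {\em zero} we now mean a zero of some $D_k$ with $0<|k|\le K$. Suppose that all zeros in $\Delta$ lie within $d/20$ of at most three points. Some $\varphi_1\in[\varphi_*-d,\varphi_*+d]$ is at distance at least $d/4$ from these points. Then
\begin{equation}\label{large}
\mbox{(\ref{away}) holds with $\rho=d/5$ whenever $m\ne0$ and $|k|\le K$.}
\end{equation}

{\em The case $p=3$.} Take $\sigma=1/8$ and $\lambda=0$. There are $O(K^3)$ zeros modulo $2\pi$. So for a small constant $c_0$, some $\varphi_1\in[\varphi_*-d,\varphi_*+d]$ is at distance at least $\rho=c_0dK^{-3}$ from all of them. If $\rho|D_k(\varphi_1)|\ge d^3$ for all $0<|k|\le K$, we are done.

Otherwise, there is $l=(m_l,n_l)$ with $0<|l|\le K$ and $|D_l(\varphi_1)|\le CK^3d^2$. In particular $m_l\neq0$. By (\ref{away}),
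\[
|D_l'(\varphi_1)|\le CK^6d=Cd^{1/4}.
\]
Then (\ref{identity}) shows that $n_l\neq0$, and Taylor's formula gives $|D_l|\le CK^6d^2$ on $\Delta$.

Let $z\in\Delta$ be a zero of $D_k$, where $k=(m,n)$. If $k$ is parallel to $l$, then $z$ is one of the at most two zeros of $D_l$ in $\Delta$. If not, then $n_lk-nl=(\hat m,0)$ with $0<|\hat m|\le2K^2$, and
\[
|\hat m\cdot R_zV|=|nD_l(z)|\le CK^7d^2=Cd^{9/8}.
\]
Thus $z$ is within $Cd^{9/8}$ of a real angle $\hat\beta$ at which $R_{\hat\beta}V$ is orthogonal to a non-zero integer vector of length at most $2K^2$. Distinct angles of this kind differ by at least $1/(4K^4)=d^{1/2}/4$. So for small $d$, only one such angle can occur.

All zeros in $\Delta$ are therefore within $d/20$ of at most three points. We choose $\varphi_1$ and $\rho$ anew, as in (\ref{large}). The first inequality of (\ref{away}) then gives (\ref{gap2}).

{\em The case $p=2$.} Take $\sigma=1/(9+4\tau)$ and $\lambda=\tau+1$. Suppose that $D_k$ and $D_l$ both have zeros in $\Delta$, where $k$ and $l$ are not parallel and $|k|,|l|\le K$. Then $D_k(\varphi_*)$ and $D_l(\varphi_*)$ are $O(Kd)$. Write $k\times l=(j',j_3)\ne0$, with $j'\in\Z^2$. From
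\[
(k\times l)\times\Omega(\varphi_*)=D_k(\varphi_*)\,l-D_l(\varphi_*)\,k
\]
we obtain $j'-j_3R_{\varphi_*}V=O(K^2d)$. In particular, both $j'$ and $j_3$ are non-zero for small $d$. Apply (\ref{speed}) with $m=j_3j'$ and $n=|j'|^2$:
\[
cK^{-4\tau}\le|j'|^2\left|\,j_3^2|V|^2-|j'|^2\right|\le CK^8d .
\]
This is impossible for small $d$. Hence all zeros in $\Delta$ belong to a single $D_l$, so there are at most two of them, and (\ref{large}) applies.

Finally, (\ref{speed}) and (\ref{identity}) give $|D_k|+|D_k'|\ge c|k|^{-\tau-1}$ on the real axis. With the second inequality of (\ref{away}), this yields
\[
\rho|D_k(\varphi_1)|\ge\frac{\rho^2}{6}\left(|D_k(\varphi_1)|+|D_k'(\varphi_1)|\right)\ge c\,d^2|k|^{-\lambda},
\]
which is (\ref{gap2}).
\qed

\begin{thebibliography}{99}
\bibitem{AKN} V.I. Arnold, V.V. Kozlov and A.I. Neishtadt. {\em Mathematical Aspects of Classical and Celestial Mechanics}, third edition. Springer, 2006.
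\bibitem{B94} D. Barkley. Euclidean symmetry and the dynamics of rotating spiral waves. {\em Phys. Rev. Lett.} {\bf 72} (1994), 164--167.
\bibitem{Birkhoff} G.D. Birkhoff. Sur quelques courbes ferm\'ees remarquables. {\em Bull. Soc. Math. France} {\bf 60} (1932), 1--26.
\bibitem{BM} N.N. Bogoliubov and Y.A. Mitropolsky. {\em Asymptotic Methods in the Theory of Non-linear Oscillations}. Gordon and Breach, 1961.
\bibitem{CL} L. Charette and V.G. LeBlanc. Lattice symmetry-breaking perturbations for spiral waves. {\em SIAM J. Appl. Dyn. Syst.} {\bf 13} (2014); arXiv:1404.3688.
\bibitem{Hale} J.K. Hale. {\em Ordinary Differential Equations}. Wiley, 1969.
\bibitem{HPS} M.W. Hirsch, C.C. Pugh and M. Shub. {\em Invariant Manifolds}. Lecture Notes in Math. {\bf 583}, Springer, 1977.
\bibitem{KL} P. Kitanov and V.G. LeBlanc. Dynamics of meandering spiral waves with weak lattice perturbations. {\em SIAM J. Appl. Dyn. Syst.} {\bf 16} (2017). Statement numbers refer to arXiv:1606.04577.
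\bibitem{KMW} D. Kong, J.E. Massetti and L. Wang. Quantitative persistence and regularity of invariant graphs for dissipative twist maps. arXiv:2610.35068.
\bibitem{L02} V.G. LeBlanc. Rotational symmetry breaking for spiral waves. {\em Nonlinearity} {\bf 15} (2002), 1179--1203.
\bibitem{LW} V.G. LeBlanc and C. Wulff. Translational symmetry-breaking for spiral waves. {\em J. Nonlinear Sci.} {\bf 10} (2000), 569--601.
\bibitem{Mather} J.N. Mather. Destruction of invariant circles. {\em Ergodic Theory Dynam. Systems} {\bf 8}$^*$ (1988), 199--214.
\bibitem{Neishtadt} A.I. Neishtadt. Averaging in multifrequency systems. II. {\em Dokl. Akad. Nauk SSSR} {\bf 226} (1976), 1295--1298.
\bibitem{NP} D.D. Novaes and P.C.C.R. Pereira. Weakly normally hyperbolic invariant tori: persistence and an averaging principle. arXiv:2608.00812.
\bibitem{Russmann} H. R\"ussmann. On optimal estimates for the solutions of linear partial differential equations of first order with constant coefficients on the torus. In {\em Lecture Notes in Phys.} {\bf 38}, Springer, 1975, 598--624.
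\bibitem{SSW} B. Sandstede, A. Scheel and C. Wulff. Bifurcations and dynamics of spiral waves. {\em J. Nonlinear Sci.} {\bf 9} (1999), 439--478.
\bibitem{SW} A. Sorrentino and L. Wang. On the destruction of invariant Lagrangian graphs for conformal symplectic twist maps. arXiv:2504.06773.
\end{thebibliography}

\end{document}
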